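\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ball}{\overline{B}_R}
\newcommand{\Yce}{Y^{ce}}
\newcommand{\Yrc}{Y^{rc}}
\newcommand{\Ysh}{Y^{sh}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Convergence rates for the rank one convex envelope]{Convergence rates of wide stencil schemes for the rank one convex envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Error estimates are established for the wide stencil scheme of Oberman and Ruan for the rank one convex envelope. For obstacles with one-sided smoothness of order $s\in[1,2]$, the error on a grid of spacing $h$, with a wide enough stencil, is $O(h^{s/3})$, with no assumption on the laminates. For laminates of finite order it is $O(h^{s/2})$, and this rate is shown to be optimal. When the same directions are used with shorter steps, the two rates become $O(h^{s/2})$ and $O(h^s)$. The optimal rate $O(h^s)$ is obtained for the usual convex envelope. The Kohn-Strang iteration is proven to have error $O(k^{-s/2})$ after $k$ steps.
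\end{abstract}

\maketitle

\section{Introduction}
In this article, we prove upper and lower bounds for the error of finite difference approximations of the rank one convex envelope.

The rank one convex envelope is used to relax nonconvex vector variational problems, where it serves as a computable upper bound for the quasiconvex envelope \cite{Mor52,KS86,Dac08}. Oberman and Ruan \cite{OR16} characterized it as the viscosity solution of an obstacle problem, and discretized the problem with a wide stencil scheme. Their main theorem states that the discrete solutions converge uniformly as the grid and the set of directions are refined. The proof uses the compactness argument of \cite{BS91}, which gives no rate.

We make this theorem quantitative. For a general direction set and a Lipschitz obstacle, the error is at most a constant times the length of the stencil plus its directional resolution (Theorem~\ref{thm:general}). For the convex and rank one convex envelopes we obtain finer estimates (Theorem~\ref{thm:main}), which are listed in Table~\ref{table:rates}. They are expressed by an upper bound of order $s$ on the second differences of the obstacle: $s=1$ for Lipschitz obstacles, and $s=2$ for semiconcave ones. The rank one directions are $a\otimes b$, where $a,b$ have integer entries of size at most $W$. No relation between $h$ and $W$ is needed. We also study a variant of the scheme in which each step is shortened by the factor $W$, and values off the grid are interpolated.

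\begin{table}[h]
\centering
\begin{tabular}{llll}
Scheme & In general & Finite order & Lower bound\\ \hline
Convex & $(W^{-1}+h)^s$ & $(W^{-1}+h)^s$ & $(W^{-1}+h)^s$\\
Rank one & $(W^{-1}+h^{1/3})^s$ & $(W^{-1}+h^{1/2})^s$ & $(W^{-1}+h^{1/2})^s$\\
Rank one, shortened & $(W^{-1}+h^{1/2})^s$ & $(W^{-1}+h)^s$ & $W^{-s}$
\end{tabular}
\medskip
\caption{Worst case error in the maximum norm, up to constants. Finite order means that the envelope is reached after a fixed number of laminations. The lower bounds hold already for one lamination.}
\label{table:rates}
\end{table}

The lower bounds (Theorem~\ref{thm:lower}) match the upper bounds, for all $h$ and $W$, for the convex envelope and for the scheme of \cite{OR16} on envelopes of finite order. For envelopes of infinite order they match when $W\le h^{-1/3}$. For wider stencils in that case, we do not determine the optimal exponent, which lies between $s/3$ and $s/2$. Our method also gives a rate for the lamination process itself (Theorem~\ref{thm:KS}).

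Convexification along rank one grid lines was introduced in \cite{Dol99}. Dolzmann and Walkington \cite{DW00} proved the rate $h^{1/3}$ for Lipschitz obstacles. Bartels \cite{Bar04} obtained the rate $h$ for a modified algorithm, which uses interpolation and many more directions. To our knowledge, both proofs follow a laminate of finite order one level at a time. Nothing below depends on that point, and we do not claim these two exponents for Lipschitz obstacles as new. For laminates of finite order, Theorem~\ref{thm:main} improves the first one to the optimal value $1/2$ without interpolation. It doubles both exponents for semiconcave obstacles. With no assumption on the order of the laminates, the shortened scheme has the rate $h^{1/2}$ for Lipschitz obstacles and $h$ for semiconcave ones, using only $W\approx h^{-1/2}$. Theorem~\ref{thm:lower} shows that the rate of \cite{Bar04} cannot be reached with rank one grid vectors alone. More recent algorithms and applications can be found in \cite{BKN22,KNP24}.

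For the usual convex envelope, the obstacle problem and the scheme go back to \cite{Obe07,Obe08}. Li and Nochetto \cite{LN22} proved the rate $h^{s^2/(2+s)}$ for a two-scale method, and extended the analysis to a modified wide stencil scheme. This is $h^{1/3}$ for $s=1$ and $h$ for $s=2$, where we obtain $h$ and $h^2$. Their setting is different from ours: they allow unstructured meshes on strictly convex domains, while we keep the uniform grid and the boundary assumption of \cite{OR16}.

We turn the discrete solution into a subsolution of the continuous problem by mollifying it. This idea is due to Krylov \cite{Kry97}, see also \cite{BJ02}. We add two ingredients. The first is a mollifier which converts bounds on second differences into bounds on second derivatives, in all directions at once and with no Taylor remainder. The second is a consistency estimate at every length scale, obtained by rounding the two factors of a rank one matrix independently at random.

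\subsection{Directional convexity and lamination}
We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, and $B_R$ for the open ball of radius $R$ about the origin. The letters $C,c$ denote positive constants which depend only on the dimension~$n$.

\begin{definition}
A \emph{direction set} is a set $\Dir\subset\Rn\setminus\{0\}$ which spans $\Rn$ and is invariant under multiplication by nonzero reals. A continuous function is \emph{$\Dir$-convex} if it is convex on every line with direction in $\Dir$. The \emph{$\Dir$-convex envelope} $g^\Dir$ is the supremum of the $\Dir$-convex functions below $g$.
\end{definition}

The convex envelope $g^{ce}$ corresponds to $\Dir=\Rn\setminus\{0\}$. The rank one convex envelope $g^{rc}$ corresponds to the rank one matrices in $\R^{N_1\times N_2}$, which we identify with $\Rn$, $n=N_1N_2$. A function is \emph{separately convex} if it is convex in each coordinate direction $e_1,\dots,e_n$. Finite separately convex functions are locally Lipschitz \cite[Chapter 2]{Dac08}. By a change of basis, so is $g^\Dir$ when it is finite.

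\begin{definition}[Kohn-Strang iteration \cite{KS86}]
Set $G_0=g$ and
\[
G_{k+1}(x)=\inf\left\{\lambda G_k(x_1)+(1-\lambda)G_k(x_2)\right\},
\]
where the infimum is over $\lambda\in[0,1]$ and $x_1-x_2\in\Dir\cup\{0\}$ with $x=\lambda x_1+(1-\lambda)x_2$. The envelope has \emph{finite order} if $G_k=g^\Dir$ for some $k$.
\end{definition}

By induction, $g^\Dir\le G_{k+1}\le G_k$. If $g$ is continuous, each $G_k$ is an infimum of continuous functions, so it is Borel. The value $g^{ce}(x)$ is the infimum of $\sum\lambda_ig(x_i)$ over convex combinations $x=\sum\lambda_ix_i$ of $n+1$ points \cite[Theorem 2.35]{Dac08}. Such a combination is obtained by $n$ successive splittings, so
\begin{equation}\label{Cara}
G_n=g^{ce}\qquad\text{when }\Dir=\Rn\setminus\{0\}.
\end{equation}

\subsection{Assumptions on the obstacle}
Throughout, $\Omega\subset B_R$ is open and $g:\Rn\to\R$ is continuous. As in \cite{OR16}, we assume that there is a function $g_0$ with
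\begin{equation}\label{A}\tag{A}
g_0\text{ is $\Dir$-convex on }\Rn,\qquad g\ge g_0\text{ in }\Omega,\qquad g=g_0\text{ outside }\Omega.
\end{equation}
In particular $g^\Dir=G_k=g$ outside $\Omega$.

\begin{definition}[Moduli of the obstacle]
Write $\Delta_yf(x)=f(x+y)-2f(x)+f(x-y)$, and set
\[
\omega_1(t)=\sup_{x\in\Rn,\ |y|\le t}|g(x+y)-g(x)|,
\qquad
\omega(t)=\sup_{x\in\Rn,\ |y|\le t}\Delta_yg(x).
\]
Each modulus is assumed to be finite in the statements where it appears.
\end{definition}

There is no absolute value in the definition of $\omega$. The bound $\omega(t)\le Lt^s$ holds with $s=1$ if $g$ is Lipschitz, and with $s=1+\alpha$ if $\nabla g$ is $\alpha$-H\"older. It is preserved by taking minima, so the concave kinks of a multiwell energy are allowed when $s=2$.

For a positive integer $j$ we have
\begin{equation}\label{multistep}
\Delta_{jy}f(x)=\sum_{|i|<j}(j-|i|)\,\Delta_yf(x+iy),\qquad \sum_{|i|<j}(j-|i|)=j^2.
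\end{equation}
Hence $\omega(jt)\le j^2\omega(t)$, and $\omega(\lambda t)\le(1+\lambda)^2\omega(t)$ for $\lambda>0$. Likewise $\omega_1(\lambda t)\le(1+\lambda)\omega_1(t)$. We use these inequalities without comment.

We say $f$ has \emph{quadratic growth} if $|f(x)|/(1+|x|^2)$ is bounded. If $\omega$ is finite, summing second differences along rays shows that $g(x)/(1+|x|^2)$ is bounded above. Then every separately convex $w$ with $w\le g+\text{const}$ has quadratic growth, since the inequality $2^nw(0)\le\sum w(\pm x_1,\dots,\pm x_n)$ gives the lower bound.

\begin{remark}[Only local regularity matters]\label{rem:local}
Let $R'\ge R$. Let $\chi\ge0$ be smooth, compactly supported and equal to $1$ on $B_{R'+1}$. Let $\zeta$ be smooth and convex, with bounded first and second derivatives, zero on $B_{R'}$, and with positive definite Hessian for $|x|>R'$. Since $g_0$ is locally Lipschitz, $\chi g_0+A\zeta$ is $\Dir$-convex for large $A$. So $\chi g+A\zeta$ satisfies \eqref{A}, is uniformly continuous, and equals $g$ on $B_{R'}$. Replacing $g$ by this function does not change the envelope in $\Omega$, by Lemma~\ref{lem:local} below. It does not change the discrete solution in $\Omega$ either, provided $B_{R'}$ contains the stencils.
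\end{remark}

\section{Approximately $\Dir$-convex functions}
In this section we show that a function below $g$, whose second differences in the directions of $\Dir$ are almost nonnegative, is almost below $g^\Dir$. As a first application, we obtain a rate for the Kohn-Strang iteration.

\subsection{Localization and the chord inequality}
We begin with two standard facts. The second is a one dimensional form of the stability theorem of Hyers and Ulam \cite{HU52}.

\begin{lemma}\label{lem:local}
If $w$ is $\Dir$-convex and $w\le g$ on $\Ball$, then $w\le g^\Dir$ on $\Ball$.
\end{lemma}

\begin{proof}
For $\eta>0$, consider the function equal to $\max(w-\eta,g_0)$ in $\Ball$ and to $g_0$ outside. It coincides with $g_0$ near $\partial B_R$, since $w\le g=g_0$ on $\partial B_R$. Convexity on a line is a local property, so this function is $\Dir$-convex. It lies below $g$, hence below $g^\Dir$. Let $\eta\to0$.
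\end{proof}

\begin{lemma}[Chord inequality]\label{lem:chord}
Let $f$ be continuous on $[a,b]$, with $\Delta_\tau f(t)\ge-\e$ whenever $t\pm\tau\in[a,b]$. If $l$ is affine and $f\le l$ at $a$ and $b$, then $f\le l+\e$ on $[a,b]$.
\end{lemma}

\begin{proof}
Let $f-l$ attain its maximum $M$ at $t$, and let $\tau$ be the distance from $t$ to the nearer endpoint. Then $-\e\le\Delta_\tau(f-l)(t)\le0-2M+M$.
\end{proof}

\subsection{A mollifier for second differences}
On functions with compact Fourier support, one can divide by the symbol of a difference quotient. This is a classical device in approximation theory, see \cite{Sha68}. We need the quotient to be nonnegative, and we arrange this by giving the kernel polynomial tails.

\begin{lemma}\label{lem:kernel}
There is an even probability density $\kappa$ on $\R$, with finite second moment and depending only on $n$, such that the kernels
\[
K_\sigma(x)=\sigma^{-n}\prod_{i=1}^n\kappa(x_i/\sigma),\qquad\sigma>0,
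\]
have the following property. For each $|y|\le\sigma$ there is a probability density $K_{\sigma,y}$ such that, for every Borel function $f$ of quadratic growth, $K_\sigma*f$ is smooth and
\begin{equation}\label{kernel}
y^\intercal D^2(K_\sigma*f)\,y=K_{\sigma,y}*\Delta_yf .
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be the probability density proportional to $(1+t^2)^{-2}$. Let $\varphi\ge0$ be an even Schwartz function of integral one, with Fourier transform supported in $[-1,1]$. (Normalize the square of the inverse transform of an even bump supported in $[-1/2,1/2]$.) Set
\[
P(x)=\prod_ip(x_i),\qquad\Phi(x)=\prod_i\varphi(x_i),\qquad Q=\Phi*P .
\]
The inequality $1+t^2\le2(1+(t-r)^2)(1+r^2)$ gives
\[
c(1+|z|)^{-4n}P(x)\le P(x-z)\le C(1+|z|)^{4n}P(x).
\]
Therefore, for every Schwartz function $\Psi$,
\begin{equation}\label{tails}
Q\ge cP,\qquad|\Psi*P|\le CP\int|\Psi(z)|(1+|z|)^{4n}\,dz .
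\end{equation}
In particular $Q$ and each of its derivatives are bounded by multiples of $P$. Since $P$ has finite second moments, $Q*f$ is smooth.

The symbol of $\Delta_y$ is $-(y\cdot\xi)^2m(y\cdot\xi)$, where $m(\tau)=(2-2\cos\tau)/\tau^2$. The function $m$ is smooth, even, positive on $[-1,1]$, and $m(0)=1$. For $|y|\le n^{-1/2}$ we have $|y\cdot\xi|\le1$ on the support of $\widehat\Phi$, so we can define
\[
\widehat{\Phi_y}(\xi)=\widehat\Phi(\xi)/m(y\cdot\xi),\qquad Q_y=\Phi_y*P .
\]
Then $\Phi_y$ is a real Schwartz function of integral one, and $\Delta_y\Phi_y=y^\intercal D^2\Phi\,y$. It follows that
\[
y^\intercal D^2(Q*f)\,y=(\Delta_yQ_y)*f=Q_y*\Delta_yf .
\]
As $y\to0$, $\Phi_y\to\Phi$ in the Schwartz topology. By \eqref{tails} with $\Psi=\Phi_y-\Phi$, there is $r_0=r_0(n)>0$ such that $|Q_y-Q|\le Q$ for $|y|\le r_0$. For these $y$, $Q_y$ is a probability density. Take $\kappa(t)=r_0\,(\varphi*p)(r_0t)$ and rescale.
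\end{proof}

\begin{lemma}\label{lem:moll}
Let $f$ be a Borel function of quadratic growth.
\begin{enumerate}
\item[(i)] If $\Delta_zf\le\omega(|z|)$ for all $z$, then
\[
K_\sigma*f\le f+C\omega(\sigma),\qquad D^2(K_\sigma*f)\preceq\sigma^{-2}\omega(\sigma)\,\Id .
\]
\item[(ii)] If $\Delta_{\tau e_i}f\ge-\e$ for all $i$ and $|\tau|\le\sigma$, then $K_\sigma*f\ge f-C\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $K_\sigma$ is even,
\[
K_\sigma*f-f=\frac12\int\Delta_zf\,K_\sigma(z)\,dz\le\frac{\omega(\sigma)}2\int(1+|z|/\sigma)^2K_\sigma(z)\,dz=C\omega(\sigma).
\]
The bound on the Hessian is \eqref{kernel} with $|y|=\sigma$.

(ii) By \eqref{multistep}, $\Delta_{\tau e_i}f\ge-(1+|\tau|/\sigma)^2\e$ for all $\tau$. As in (i), convolution in the $i$th variable alone lowers $f$ by at most $C\e$. These $n$ convolutions preserve order and constants, and their composition is convolution with $K_\sigma$.
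\end{proof}

\subsection{Comparison with the envelope}
The first comparison result makes no reference to laminates. The second is stronger when few laminations are needed.

\begin{prop}\label{prop:stab}
Suppose $e_1,\dots,e_n\in\Dir$, and let $t>0$, $\e\ge0$. Let $f\le g$ be a Borel function of quadratic growth, with $\Delta_yf\ge-\e$ on $\Rn$ for all $y\in\Dir$, $|y|\le t$. Then
\[
f\le g^\Dir+C\omega(t)+\Big(C+\frac{R^2}{2t^2}\Big)\e\qquad\text{on }\Ball .
\]
\end{prop}

\begin{proof}
Set
\[
w=K_t*f+\frac{\e}{2t^2}\,(|x|^2-R^2).
\]
By \eqref{kernel}, $y^\intercal D^2w\,y\ge0$ for $y\in\Dir$ with $|y|=t$, so $w$ is $\Dir$-convex. On $\Ball$ we have $w\le K_t*g\le g+C\omega(t)$, by Lemma~\ref{lem:moll}(i). Lemma~\ref{lem:local} gives $w\le g^\Dir+C\omega(t)$ there. Finally $f\le K_t*f+C\e$, by Lemma~\ref{lem:moll}(ii).
\end{proof}

\begin{prop}\label{prop:finite}
Let $\e\ge0$. Let $f$ be continuous, with $f\le g$ on $\Ball$ and $\Delta_yf\ge-\e$ for all $y\in\Dir$, $|y|\le R$. Then $f\le G_k+k\e$ on $\Ball$ for every $k\ge0$.
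\end{prop}

\begin{proof}
The case $k=0$ is the assumption. Suppose the result holds for $k$. Let $x\in\Ball$ lie on a segment $[x_1,x_2]$ with $x_1-x_2\in\Dir$, and let $l$ be the affine function on the segment which equals $G_k$ at $x_1,x_2$. Since $G_k\ge g_0$ and $g_0$ is convex on the segment, $l\ge g_0$.

Consider an endpoint of $[x_1,x_2]\cap\Ball$. If it is $x_1$ or $x_2$, then $f\le l+k\e$ there by induction. Otherwise it lies on $\partial B_R$, where $f\le g=g_0\le l$. The intersection has length at most $2R$, so Lemma~\ref{lem:chord} gives $f(x)\le l(x)+(k+1)\e$. Take the infimum over segments.
\end{proof}

\subsection{Convergence of the Kohn-Strang iteration}

\begin{theorem}\label{thm:KS}
Suppose \eqref{A} holds and $e_1,\dots,e_n\in\Dir$. Then for all $k\ge1$,
\[
0\le G_k-g^\Dir\le C\,\omega\big(R/\sqrt k\big).
\]
\end{theorem}

\begin{proof}
Let $M_k=\sup(G_k-g^\Dir)$ and $b_k=\omega(R/\sqrt k)$, so that $b_k\le4b_{2k}$. For $x\in B_R$ and $y=2Re_1$, the points $x-y$ and $x-2y$ lie outside $\Omega$. Hence
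\[
(g-g_0)(x)=\Delta_y(g-g_0)(x-y)\le\omega(2R),
\]
and so $M_k\le M_0\le\omega(2R)$.

Let $f=\frac1k\sum_{j=k+1}^{2k}G_j$. Then $g_0\le G_{2k}\le f\le g$, so $f$ has quadratic growth. For $y\in\Dir$, average the inequalities
\[
2G_j(x)\le G_{j-1}(x+y)+G_{j-1}(x-y),\qquad k<j\le2k .
\]
Since $G_k-G_{2k}\le M_k$, we obtain $\Delta_yf\ge-2M_k/k$. Proposition~\ref{prop:stab}, with $t=4R/\sqrt k$, gives
\[
M_{2k}\le C_0b_k+\Big(\frac{C_0}k+\frac1{16}\Big)M_k
\]
for some $C_0=C_0(n)$. Fix an integer $k_0\ge16C_0$. By the bound on $M_0$, there is $A=A(n)\ge8C_0$ with $M_k\le Ab_k$ for $k\le k_0$. If $k\ge k_0$ and $M_k\le Ab_k$, then
\[
M_{2k}\le(C_0+A/8)\,b_k\le Ab_{2k}.
\]
This proves the estimate for $k=2^ik_0$. The remaining values of $k$ follow, since $M_k$ is nonincreasing.
\end{proof}

\section{Error estimates for the finite difference method}
In this section we define the schemes, and identify each solution as the largest discrete subsolution. We replace the solution by a smooth function, estimate its second differences in all the directions of $\Dir$, and apply the results of the previous section.

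\subsection{Wide stencil schemes}
The grid is $h\Z^n$, with $0<h\le R$. It is convenient to write interpolation as an expectation.

\begin{definition}[Random rounding and interpolation]
For $a\in\R^m$, let $\langle a\rangle$ be the random integer vector with independent coordinates, where the $i$th coordinate takes the values $\lfloor a_i\rfloor$, $\lceil a_i\rceil$ and has mean $a_i$. The multilinear interpolant of a grid function $u$ is
\[
Iu(x)=\E\,u\big(h\langle x/h\rangle\big).
\]
\end{definition}

The variance of the $i$th coordinate of $\langle a\rangle$ is at most $\min(1,|a_i|)$, so
\begin{equation}\label{var}
\E|\langle a\rangle-a|^2\le m\min(1,|a|_\infty).
\end{equation}
If $W$ is an integer and $|a|_\infty\le W$, then $|\langle a\rangle|_\infty\le W$. By Jensen's inequality, $If\ge f$ for separately convex $f$.

\begin{definition}[The scheme]
A \emph{stencil} is a finite nonempty set $Y\subset\Dir$ which either lies in $h\Z^n$ or contains $he_1,\dots,he_n$. The scheme with stencil $Y$ is
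\begin{equation}\label{S}\tag{S}
\begin{aligned}
\max\Big\{u(x)-g(x),\ -\min_{y\in Y}\frac{\Delta_yIu(x)}{|y|^2}\Big\}&=0,&&x\in h\Z^n\cap\Omega,\\
u(x)-g(x)&=0,&&x\in h\Z^n\setminus\Omega .
\end{aligned}
\end{equation}
\end{definition}

When $Y\subset h\Z^n$ no interpolation takes place, and \eqref{S} is the scheme of \cite{OR16}. In general, at grid points,
\begin{equation}\label{Sy}
\Delta_yIu=S_yu,\qquad\text{where }S_yf=\E\,\Delta_{h\langle y/h\rangle}f .
\end{equation}
The operator $S_y$ is a finite linear combination of grid translations. It acts on grid functions and on functions on $\Rn$, and it commutes with $I$.

\begin{definition}[Standard stencils]
For an integer $W\ge1$, let $\Z^m_W$ be the set of $a\in\Z^m$ with $0<|a|_\infty\le W$. The convex, rank one, and shortened rank one stencils are
\[
\Yce=h\Z^n_W,\qquad
\Yrc=\{h\,a\otimes b\mid a\in\Z^{N_1}_W,\ b\in\Z^{N_2}_W\},\qquad
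\Ysh=\frac1W\,\Yrc .
\]
\end{definition}

Each of these contains $he_1,\dots,he_n$. Their widths, in grid points, are $W$, $W^2$ and $W$. The first two are the stencils of \cite{OR16}. The third follows \cite{Bar04,FO18,LN22} in using interpolated values.

\subsection{Existence and uniqueness of solutions}
We call a grid function $v$ a \emph{discrete subsolution} if $v\le g$ and $S_yv\ge0$ on all of $h\Z^n$, for every $y\in Y$.

\begin{lemma}\label{lem:exist}
The scheme \eqref{S} has a unique solution $u$. It is the largest discrete subsolution, and $g^\Dir\le u\le g$ on the grid.
\end{lemma}

\begin{proof}
The restriction of $g^\Dir$ to the grid is a discrete subsolution. This is clear if $Y\subset h\Z^n$. Otherwise $g^\Dir$ is separately convex, and $\Delta_yIg^\Dir\ge\Delta_yg^\Dir\ge0$ at grid points.

Since $I$ preserves order, the supremum $u$ of all discrete subsolutions is a discrete subsolution. It satisfies $g^\Dir\le u\le g$, so $u=g$ outside $\Omega$. If the maximum in \eqref{S} were negative at some $x$, we could raise $u(x)$ slightly and still have a discrete subsolution. So $u$ solves \eqref{S}.

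For uniqueness we use the perturbation argument of \cite{OR16}. Let $u_1,u_2$ be solutions, and let $X$ be the finite set of grid points which enter the equations in $\Omega$. Choose $q=|x|^2-\text{const}$ negative on $X$, and let $\eta>0$. Suppose $v=u_1+\eta q-u_2$ has a positive maximum over $X$, at $x$. Then $x\in\Omega$ and $u_2(x)<u_1(x)\le g(x)$, so $S_yu_2(x)=0$ for some $y\in Y$. Thus $S_yv(x)\ge2\eta|y|^2>0$, which is impossible at a maximum. Letting $\eta\to0$ gives $u_1\le u_2$, and the reverse inequality follows by symmetry.
\end{proof}

\subsection{Regularization of the discrete solution}
In the next result, the envelope inherits the one-sided smoothness of the obstacle by comparison with its own translates. Related arguments for continuous envelopes appear in \cite{BKK00}. Multilinear interpolation was used to extend separately convex grid functions in \cite{MP98}.

\begin{prop}\label{prop:smooth}
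Suppose $he_1,\dots,he_n\in Y$, and let $u$ solve \eqref{S}. Let $\sigma\ge h$ and $\Lambda=\omega(\sigma)/\sigma^2$. There is a smooth function $U$ of quadratic growth such that, on $\Rn$,
\[
Iu\le U\le g+C\omega(\sigma),\qquad D^2U\preceq\Lambda\,\Id,\qquad S_yU\ge0\ \text{ for all }y\in Y .
\]
\end{prop}

\begin{proof}
Let $\mathcal A$ be the class of separately convex functions $w$ on $\Rn$ with
\[
w\le g+n\,\omega(h),\qquad S_yw\ge0\ \text{ for all }y\in Y .
\]
We first show that $Iu\in\mathcal A$. On a coordinate line, $Iu$ is a convex combination of piecewise linear interpolants of convex sequences, so $Iu$ is separately convex. Next, $S_yIu=IS_yu\ge0$. Finally, write $I=I_1\cdots I_n$, where $I_i$ is linear interpolation in the $i$th variable. Lemma~\ref{lem:chord}, applied to $-g$, gives $I_ig\le g+\omega(h)$. Hence $Iu\le Ig\le g+n\,\omega(h)$.

Let $\bar w$ be the pointwise supremum of $\mathcal A$. The conditions which define $\mathcal A$ pass to the supremum, so $\bar w\in\mathcal A$. In particular $\bar w$ is continuous and has quadratic growth. For any $z\in\Rn$, the function
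\[
\tfrac12\big(\bar w(\cdot+z)+\bar w(\cdot-z)-\omega(|z|)\big)
\]
belongs to $\mathcal A$, by the definition of $\omega$. So it lies below $\bar w$, which means that $\Delta_z\bar w\le\omega(|z|)$.

Set $U=K_\sigma*\bar w$. Then $S_yU=K_\sigma*S_y\bar w\ge0$. Lemma~\ref{lem:moll}(i) gives the two upper bounds, and Lemma~\ref{lem:moll}(ii) with $\e=0$ gives $U\ge\bar w\ge Iu$.
\end{proof}

\subsection{Accuracy and consistency}
We write each $y\in\Dir$, after subdividing it if necessary, as an average of nearby stencil vectors. Short vectors are approximated by short stencil vectors, so the width of the stencil does not enter the error.

\begin{lemma}[Consistency]\label{lem:cons}
Let $U$ and $\Lambda$ be as in Proposition~\ref{prop:smooth}. For every $y\in\Dir$,
\begin{align}
\Delta_yU&\ge-8n\Lambda\,\big(h|y|+|y|^2/W^2\big)&&\text{if }Y=\Yrc,\label{consrc}\\
\Delta_yU&\ge-8n\Lambda\,\big(h^2+|y|^2/W^2\big)&&\text{if }Y=\Yce\text{ or }Y=\Ysh.\label{conssh}
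\end{align}
\end{lemma}

\begin{proof}
Let $Z$ be a random vector with finitely many values and mean $y$. Expanding $U$ about $x+y$ and $x-y$, and using $D^2U\preceq\Lambda\,\Id$, we obtain
\begin{equation}\label{jensen}
\Delta_yU\ge\E\,\Delta_ZU-\Lambda\,\E|Z-y|^2 .
\end{equation}
Next let $a\in\R^{N_1}$, $b\in\R^{N_2}$ satisfy $|a|_\infty=|b|_\infty=r\le W$, and round them independently. Then $\langle a\rangle\otimes\langle b\rangle$ has mean $a\otimes b$. With $\alpha=\E|\langle a\rangle-a|^2$ and $\beta=\E|\langle b\rangle-b|^2$, \eqref{var} gives
\begin{equation}\label{tensor}
\begin{aligned}
\E\big|\langle a\rangle\otimes\langle b\rangle-a\otimes b\big|^2
&=(|a|^2+\alpha)(|b|^2+\beta)-|a|^2|b|^2\\
&=\alpha|b|^2+\beta|a|^2+\alpha\beta\le3nr^2 .
\end{aligned}
\end{equation}

Consider $Y=\Yrc$. If $|y|_\infty\le hW^2$, write $y=h\,a\otimes b$ with $|a|_\infty=|b|_\infty=r$, so that $r^2=|y|_\infty/h\le W^2$. The vector $Z=h\langle a\rangle\otimes\langle b\rangle$ takes values in $Y\cup\{0\}$, so $\Delta_ZU\ge0$. By \eqref{jensen} and \eqref{tensor},
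\[
\Delta_yU\ge-3n\Lambda h|y| .
\]
For general $y$, apply this to $y/j$, where $j=\lceil|y|_\infty/(hW^2)\rceil$. By \eqref{multistep}, $\Delta_yU\ge-3n\Lambda jh|y|$. Since $j\le1+|y|/(hW^2)$, this proves \eqref{consrc}.

For the other two stencils, we claim that
\begin{equation}\label{short}
\Delta_yU\ge-4n\Lambda h^2\qquad\text{if }y\in\Dir,\ |y|_\infty\le hW .
\end{equation}
For $\Yce$, this is \eqref{jensen} and \eqref{var} with $Z=h\langle y/h\rangle\in Y\cup\{0\}$. For $\Ysh$, the same rounding and the inequality $S_zU\ge0$ show that $\Delta_zU\ge-n\Lambda h^2$ for $z\in Y$. Now write $y=(h/W)\,a\otimes b$ with $|a|_\infty=|b|_\infty\le W$, and take $Z=(h/W)\langle a\rangle\otimes\langle b\rangle\in Y\cup\{0\}$. By \eqref{tensor}, $\E|Z-y|^2\le3nh^2$, so \eqref{jensen} gives \eqref{short}.

For general $y$, apply \eqref{short} to $y/j$, where $j=\lceil|y|_\infty/(hW)\rceil$, and use \eqref{multistep}. Since $j^2h^2\le2(h^2+|y|^2/W^2)$, this proves \eqref{conssh}.
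\end{proof}

\subsection{Convergence rates}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Suppose \eqref{A} holds. Let $0<h\le R$, let $W,k\ge1$ be integers, and let $u$ be the solution of \eqref{S}. The following estimates hold at all grid points, with $C$ depending only on $n$.
\begin{enumerate}
\item[(i)] For the rank one stencil $\Yrc$,
\begin{align}
0\le u-g^{rc}&\le C\,\omega\big(R/W+(R^2h)^{1/3}\big),\label{rc1}\\
u-G_k&\le C\,\omega\big(R/W+(kRh)^{1/2}\big).\label{rc2}
\end{align}
\item[(ii)] For the shortened rank one stencil $\Ysh$,
\begin{align}
0\le u-g^{rc}&\le C\,\omega\big(R/W+(Rh)^{1/2}\big),\label{sh1}\\
u-G_k&\le C\,\omega\big(R/W+k^{1/2}h\big).\label{sh2}
\end{align}
\item[(iii)] For the convex stencil $\Yce$,
\begin{equation}\label{ce}
0\le u-g^{ce}\le C\,\omega\big(R/W+h\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are in Lemma~\ref{lem:exist}, and all the differences vanish outside $\Omega$. So we work in $\Ball$. Let $\sigma\ge h$, to be chosen, and take $U$ and $\Lambda=\omega(\sigma)/\sigma^2$ from Proposition~\ref{prop:smooth}. Set $f=U-C\omega(\sigma)$, with $C$ chosen so that $f\le g$. Then $u\le f+C\omega(\sigma)$ on the grid. Define
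\[
\rho(t)=(ht)^{1/2}\ \text{ for }\Yrc,\qquad\rho(t)=h\ \text{ for }\Ysh\text{ and }\Yce .
\]
By Lemma~\ref{lem:cons},
\begin{equation}\label{defect}
\Delta_yf\ge-8n\Lambda\big(\rho(|y|)^2+|y|^2/W^2\big),\qquad y\in\Dir .
\end{equation}

First let $h\le t\le R$. Proposition~\ref{prop:stab} and \eqref{defect} give
\[
u-g^\Dir\le C\omega(\sigma)+C\omega(t)+C\,\frac{\omega(\sigma)}{\sigma^2}\Big(\frac{R^2\rho(t)^2}{t^2}+\frac{R^2}{W^2}\Big).
\]
Take $t=(R^2h)^{1/3}$ for $\Yrc$ and $t=(Rh)^{1/2}$ for $\Ysh$. In both cases $R\rho(t)/t=t$. The choice $\sigma=t+R/W$ proves \eqref{rc1} and \eqref{sh1}.

Next set $\tilde f=f+4n\Lambda W^{-2}(|x|^2-R^2)$. Then $\tilde f\le g$ on $\Ball$, and by \eqref{defect}, $\Delta_y\tilde f\ge-8n\Lambda\rho(R)^2$ for $y\in\Dir$, $|y|\le R$. Proposition~\ref{prop:finite} gives
\[
u-G_k\le C\omega(\sigma)+C\,\frac{\omega(\sigma)}{\sigma^2}\Big(k\rho(R)^2+\frac{R^2}{W^2}\Big).
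\]
The choice $\sigma=R/W+k^{1/2}\rho(R)\ge h$ proves \eqref{rc2} and \eqref{sh2}. For $\Yce$, the same choice with $k=n$ proves \eqref{ce}, in view of \eqref{Cara}.
\end{proof}

\begin{remark}
The estimates \eqref{rc2} and \eqref{sh2} bound the error at any point where $G_k=g^{rc}$, whatever happens elsewhere. They also apply to laminates of infinite order. If $G_k\to g^{rc}$ geometrically, taking $k$ proportional to $\log(1/h)$ gives the finite order rates of Table~\ref{table:rates} up to a factor $(\log(1/h))^{s/2}$.
\end{remark}

Finally we treat an arbitrary direction set and an arbitrary stencil of grid vectors. A vector of $\Dir$ need not be an average of nearby stencil directions, so we replace the rounding by a sup-convolution (see \cite{CIL92}).

\begin{definition}
The \emph{length} of the stencil $Y$ is $\ell=\max_{y\in Y}|y|$. Its \emph{directional resolution} $d\theta$ is the supremum over $\xi\in\Dir$ of the smallest angle between the line $\R\xi$ and a line $\R y$, $y\in Y$.
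\end{definition}

\begin{theorem}\label{thm:general}
Let $\Dir$ be any direction set, and suppose \eqref{A} holds. Let $u$ be the solution of \eqref{S} for a stencil $Y\subset\Dir\cap h\Z^n$. Then at all grid points,
\[
0\le u-g^\Dir\le C\,\omega_1(\ell+R\,d\theta).
\]
\end{theorem}

\begin{proof}
For a grid vector $z$, the function $u(\cdot+z)-\omega_1(|z|)$ is a discrete subsolution, so it lies below $u$. Hence $|Iu(x')-u(x)|\le\omega_1(|x'-x|+\sqrt n\,h)$ for every grid point $x$ and every $x'\in\Rn$. Also $Iu\le g+\omega_1(\sqrt n\,h)$. Since $\ell\ge h$, the function $U=K_\ell*Iu$ satisfies
\[
U\ge u-C\omega_1(\ell)\ \text{ on the grid},\qquad U\le g+C\omega_1(\ell)\ \text{ on }\Rn .
\]
For $y\in Y$ we have $\Delta_yIu=I\Delta_yu\ge0$ on $\Rn$. By \eqref{kernel}, $U$ is convex in the direction $y$.

Let $\sigma=\ell+R\,d\theta$ and $\Lambda=\omega_1(\sigma)/\sigma^2$, and define
\[
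V(x)=\sup_{z\in\Rn}\big\{U(x+z)-\Lambda|z|^2\big\}.
\]
Since $\omega_1(|z|)-\Lambda|z|^2\le2\omega_1(\sigma)$, we have $U\le V\le g+C\omega_1(\sigma)$. The function $V+\Lambda|x|^2$ is finite and convex, so $V$ is continuous.

Given $\xi\in\Dir$, let $v$ be its projection onto the nearest line $\R y$, $y\in Y$. Then $|v-\xi|\le|\xi|\,d\theta$. For every $z$,
\begin{align*}
V(x+\xi)+V(x-\xi)&\ge\sum_\pm\Big(U(x+z\pm v)-\Lambda|z\pm(v-\xi)|^2\Big)\\
&\ge2U(x+z)-2\Lambda|z|^2-2\Lambda|v-\xi|^2 .
\end{align*}
So $\Delta_\xi V\ge-2\Lambda\,d\theta^2|\xi|^2$, and $V+\Lambda\,d\theta^2(|x|^2-R^2)$ is $\Dir$-convex. Since $\Lambda\,d\theta^2R^2\le\omega_1(\sigma)$, Lemma~\ref{lem:local} gives $V\le g^\Dir+C\omega_1(\sigma)$ on $\Ball$. The upper bound follows, and the lower bound is in Lemma~\ref{lem:exist}.
\end{proof}

\begin{remark}
By Remark~\ref{rem:local}, Theorem~\ref{thm:general} gives uniform convergence as $\ell,d\theta\to0$ for every continuous obstacle which satisfies \eqref{A}. This is the convergence theorem of \cite{OR16}, where $\ell\to0$ is needed for consistency.
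\end{remark}

\section{Examples and lower bounds}
In this section we construct obstacles which the scheme leaves unchanged, although a single lamination lowers them. The obstacles depend on the stencil, but their moduli are bounded uniformly. We take $\Omega=B_1$, $R=1$, and $0<h\le1$.

\subsection{An obstacle with one unresolved direction}
Given a unit vector $e$, write $x^\perp=x-(x\cdot e)e$.

\begin{lemma}\label{lem:example}
Let $1\le s\le2$ and $0<\e\le1$. Suppose that $e\in\Dir$ is a unit vector with
\begin{equation}\label{gap}
|y^\perp|\ge\e|y|\qquad\text{for all }y\in Y\text{ with }|y|\le4 .
\end{equation}
Then there is an obstacle $g$ which satisfies \eqref{A} and
\[
\omega(t)\le Ct^s,\qquad G_1=g^\Dir,\qquad u(0)-g^\Dir(0)\ge c\,\e^s .
\]
If $s=1$, then also $\omega_1(t)\le Ct$.
\end{lemma}

\begin{proof}
Fix a smooth function $\psi$ with compact support in $B_1$, $0\le\psi\le1$ and $\psi(0)=1$. Let $d(x)$ be the distance from $x$ to the segment $[-e,e]$, and let $Tx=(x\cdot e)e+x^\perp/\e$. For a small $\gamma=\gamma(n)\le1/2$, set
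\[
g_0(x)=\big(\e^2+d(x)^2\big)^{s/2},\qquad g(x)=g_0(x)+\gamma\,\e^s\psi(Tx).
\]
The function $g_0$ is convex, and $|Tx|\ge|x|$, so \eqref{A} holds.

We first estimate the moduli. The function $g_0$ is the minimum over $p\in[-e,e]$ of $|(\e,x-p)|^s$. For any vectors $\xi,y$,
\[
|\xi+y|^s+|\xi-y|^s\le2(|\xi|^2+|y|^2)^{s/2}\le2|\xi|^s+2|y|^s ,
\]
so $\Delta_yg_0\le2|y|^s$. The second differences of $g-g_0$ are at most $C\e^s\min(1,|y|^2/\e^2)\le C|y|^s$. If $s=1$, both terms have Lipschitz constant at most $C$.

Next we compute the envelope. If $\psi(Tx)\ne0$, then $x$ lies between the points $x^\perp\pm e$, and at both of them $g$ equals $g_0(x)$. Hence $G_1=g_0=g^\Dir$.

It remains to show that $u=g$ on the grid, since then $u(0)-g^\Dir(0)=\gamma\e^s$. Let $y\in Y$ with $|y|\le4$. On the open set $\{|Tx|<1\}$ we have $d(x)=|x^\perp|<\e$, and so
\[
y^\intercal D^2g_0\,y\ge s\,(\e^2+d^2)^{s/2-2}\big(\e^2+(s-1)d^2\big)|y^\perp|^2\ge\tfrac14\,\e^{s-2}|y^\perp|^2 .
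\]
By \eqref{gap}, $|Ty|^2\le2\e^{-2}|y^\perp|^2$. Thus $y^\intercal D^2g\,y\ge0$ on this set, provided $8\gamma\|D^2\psi\|_\infty\le1$. Near every other point $g=g_0$. So $g$ is convex in the direction $y$.

Now let $|y|>4$. If $\psi(Tx)=0$, then $\Delta_yg(x)\ge\Delta_yg_0(x)\ge0$. Otherwise $|x|<1$ and $d(x\pm y)\ge2$, so
\[
g(x\pm y)\ge2^s\ge2^{s/2}+\gamma\ge g(x).
\]

We have shown that $\Delta_yg\ge0$ for all $y\in Y$. If $Y\not\subset h\Z^n$, then $Y$ contains the vectors $he_i$, so $g$ is separately convex and $\Delta_yIg\ge\Delta_yg$ at grid points. In either case $g$ is a discrete subsolution, and $u=g$ by Lemma~\ref{lem:exist}.
\end{proof}

\subsection{Optimality of the rates}
A rank one grid vector which resolves a slope $\eta$ in both of its factors has length at least of order $h/\eta^2$. This is the source of the exponent $1/2$.

\begin{theorem}\label{thm:lower}
Let $1\le s\le2$, $0<h\le1$ and $W\ge1$. Let $N_1,N_2\ge2$ in the rank one case, and $n\ge2$ in the convex case. For each standard stencil there is an obstacle which satisfies \eqref{A}, with $\omega(t)\le Ct^s$ and $G_1=g^\Dir$, such that
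\[
u(0)-g^\Dir(0)\ge c\begin{cases}
(W^{-1}+h^{1/2})^s,&Y=\Yrc,\\
W^{-s},&Y=\Ysh,\\
(W^{-1}+h)^s,&Y=\Yce.
\end{cases}
\]
For $s=1$ the obstacle has Lipschitz constant at most $C$. Moreover, for any direction set and any stencil, there is an obstacle which satisfies \eqref{A}, with $\omega_1(t)\le Ct$ and $u(0)-g^\Dir(0)\ge c\,d\theta$.
\end{theorem}

\begin{proof}
In each case we verify \eqref{gap} and apply Lemma~\ref{lem:example}.

For $\Yrc$, let
\[
\eta=\max\Big(\frac1{2W},\frac{\sqrt h}4\Big)\le\frac12,\qquad
\xi=(e_1+\eta e_2)\otimes(e_1+\eta e_2),\qquad e=\frac\xi{|\xi|},\qquad\e=\frac\eta8 .
\]
Suppose that $y=h\,a\otimes b\in Y$ violates \eqref{gap}. Then $y=\tau(\xi+z)$, where $\tau\ne0$ and
\[
|z|\le|\xi|\,\e\,(1-\e^2)^{-1/2}\le\eta/4 .
\]
So $y_{11}/\tau\ge7/8$, while $y_{12}/\tau$ and $y_{21}/\tau$ lie in $[3\eta/4,5\eta/4]$. It follows that
\[
0<\frac{a_2}{a_1}=\frac{y_{21}}{y_{11}}<2\eta,\qquad0<\frac{b_2}{b_1}=\frac{y_{12}}{y_{11}}<2\eta .
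\]
Since $a_2,b_2$ are nonzero integers, $|a_1|,|b_1|>1/(2\eta)$. From $|a_1|\le W$ we obtain $\eta>1/(2W)$. From $h|a_1b_1|\le|y|\le4$ we obtain $\eta>\sqrt h/4$. Together these contradict the choice of $\eta$.

For $\Ysh$, take $\eta=1/(2W)$. The same argument gives $\eta>1/(2W)$, a contradiction.

For $\Yce$, take $\eta=\max(1/(2W),h/8)$, $\xi=e_1+\eta e_2$, and $e,\e$ as before. If $y=ha$ violates \eqref{gap}, the same argument gives $|a_1|>1/(2\eta)$. This contradicts $|a_1|\le\min(W,4/h)$.

For the last statement we may assume $d\theta>0$. Choose a unit vector $e\in\Dir$ which makes an angle of at least $d\theta/2$ with every line $\R y$, $y\in Y$, and take $s=1$, $\e=\sin(d\theta/2)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:lower} shows that \eqref{ce} is optimal for all $h$ and $W$, and that so is \eqref{rc2} for each fixed $k$. The estimates \eqref{rc1}, \eqref{sh1} and, for fixed $k$, \eqref{sh2} are optimal for $W\le h^{-1/3}$, $W\le h^{-1/2}$ and $W\le h^{-1}$, respectively. Every finite set of rank one grid vectors lies in $\Yrc$ for large $W$, and removing vectors from a stencil can only raise $u$. So no stencil of rank one grid vectors has a worst case rate better than $h^{s/2}$.
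\end{remark}

\section{Conclusions}
We proved error estimates for wide stencil approximations of directional convex envelopes, with constants which depend only on the dimension. The estimates require no regularity of the envelope and, in the convex and rank one cases, only one-sided regularity of the obstacle. For the convex envelope, and for rank one convex envelopes of finite order, we determined the worst case error of the scheme of \cite{OR16} in both discretization parameters.

The estimates suggest how to choose the stencil. For the rank one scheme and laminates of finite order, increasing $W$ beyond $h^{-1/2}$ does not improve the worst case order. Shortening the steps, with the same directions and $W\approx h^{-1/2}$, gives the rate $h^{s/2}$ for laminates of any order.

Two questions remain open. We do not know whether the scheme without interpolation has the rate $h^{s/2}$ for all envelopes of infinite order. We also do not know whether the rate $k^{-s/2}$ for the Kohn-Strang iteration is optimal.

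\end{document}
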